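\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}

\title{Strong Rectangular Nets and Planar Peer Selection:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In peer selection, voters choose a committee from among themselves. De Azevedo and Hennebelle proved that, in the plane under the $\ell_1$ or $\ell_\infty$ norm, there is always a committee of at most three voters from which no challenger can win over a majority. The core of their result is geometric: every finite planar set contains at most three points that together meet every axis-parallel rectangle holding more than half of the set. Their proof is a long case analysis on a $4\times4$ grid.

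We give a one-page proof, which slides a horizontal window across the point set and stops when a two-valued label changes. The argument also yields a stronger statement. If every two rectangles of a family share a point of a given finite set, then three points of that set pierce the family. The previous bound was four, and three is optimal.
\end{abstract}

\section{Introduction}

A group that elects one representative may find that every choice loses a majority vote to some rival. Electing a small committee can remove this instability. Following \citet{Elkind15}, a committee is a \emph{Condorcet-winning set} if no rival is ranked above all of its members by more than half of the voters. When the group elects its own members, the problem is called \emph{peer selection}.

\citet{AzevedoH26} studied this problem for voters who are points in the plane and prefer nearer candidates. Their main theorem says that, under the $\ell_1$ and $\ell_\infty$ norms, three voters always suffice. This holds even in \emph{strong peer selection}, where the rival may stand anywhere in the plane.

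The link to geometry is short. Under the $\ell_1$ norm, the bounding box of the voters won by a rival contains no committee member. It is therefore enough to find three voters who meet every axis-parallel rectangle that holds a majority. Finding them is the hard part. The proof in \cite{AzevedoH26} cuts the plane into sixteen cells along the quartiles and distinguishes six patterns of empty central cells. It then treats these patterns and their subcases in nine lemmas, choosing points and estimating masses separately in each. We replace this analysis by a single construction.

\subsection{Our Results}

\noindent\textbf{A short proof of the three-point theorem.}
We take a window consisting of half of the points, consecutive in height, and select its point nearest to the vertical median line on each side. The majority rectangles that miss these two points either all escape downward or all escape upward (Lemma~\ref{lem:direction}). They escape downward when the window is at the top, and upward when it is at the bottom. At a step where the direction changes, the old and new selections together form the required three points (Theorem~\ref{thm:net}). The election theorem follows (Theorem~\ref{thm:peer}). The proofs rely on no outside results and need no general-position assumption.

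\medskip
\noindent\textbf{Pairwise intersection is enough.}
With windows of variable size, the same argument applies to any family of rectangles in which every two share an input point (Theorem~\ref{thm:pairwise}). This closes the gap between the lower bound of three due to \citet{GangopadhyayPR25} and the upper bound of four due to \citet{Rao26}.

\medskip
Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:nets} proves the geometric theorem, and Section~\ref{sec:peer} applies it to elections. The extension, which neither proof needs, is proved in Appendix~\ref{apx:nets}.

\subsection{Related work}

Five candidates suffice for a Condorcet-winning set in every election \cite{SongNL26}. \citet{LassotaVV26} showed that four suffice in the plane under the $\ell_1$ and $\ell_\infty$ norms, for an arbitrary candidate set. Strong peer selection and its reduction to rectangular nets are due to \citet{AzevedoH26}.

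Small strong nets for rectangles were first studied by \citet{AshokAG14}, who obtained the threshold $9/16$ with three points and $1/2$ with four. Their four-point net is the closest ancestor of our construction. It takes, in each of two fixed horizontal slabs, the nearest point on either side of a vertical line. We borrow this way of selecting points. What we add is Lemma~\ref{lem:direction} and the movement of the slab. To our knowledge, the proof in \cite{AzevedoH26} is the only earlier one that reaches $1/2$ with three points.

\citet{GangopadhyayPR25} studied piercing boxes with points from a prescribed set. They gave nine rectangles and nine points such that every two rectangles share one of the points, but no two of the points pierce all the rectangles. \citet{Rao26} proved that four points suffice for every such family, by moving points along four polygonal chains and applying a polytopal KKMS theorem. Our sweep can be seen as an elementary one-parameter argument of the same kind.

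\section{Preliminaries}
\label{sec:prelim}

Throughout, $V\subseteq\R^2$ is a set of $n\geq1$ points, and $x(v)$ and $y(v)$ are the coordinates of a point $v$.

\medskip
\noindent\textbf{Metric elections.}
Fix a norm and regard the points of $V$ as voters. A challenger $c\in\R^2$ \emph{captures} a voter $v$ from a nonempty committee $S\subseteq V$ if $\|v-c\|<\|v-s\|$ for all $s\in S$.

\medskip
\noindent\textbf{Strong rectangular $\varepsilon$-nets.}
A \emph{rectangle} is a product of two nonempty intervals, so all rectangles are axis-parallel. A subset $Q\subseteq V$ is a \emph{strong $\varepsilon$-net} if it meets every rectangle containing more than $\varepsilon n$ points of $V$. As in \cite{AzevedoH26}, $\varsigma_k^{\calR}$ is the least $\varepsilon$ for which every $V$ has such a net with at most $k$ points. We call a rectangle \emph{heavy} if it contains more than $n/2$ points of $V$. A rectangle lies \emph{above} a point $g$ if all of its points are strictly higher than $g$, and \emph{below} $g$ if all of them are strictly lower.

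\section{Strong Rectangular $\varepsilon$-nets}
\label{sec:nets}

\begin{theorem}[\citet{AzevedoH26}]
\label{thm:net}
Some set $Q\subseteq V$ with $|Q|\leq3$ meets every heavy rectangle. That is, $\varsigma_3^{\calR}\leq1/2$.
\end{theorem}

Let $\calF$ be the family of heavy rectangles. Translate $V$ so that $0$ is a median of its $x$-coordinates. Then at most $n/2$ points lie strictly on either side of the $y$-axis, and we have two properties:
\begin{itemize}
\item[(A)] every two members of $\calF$ share a point of $V$;
\item[(B)] every member of $\calF$ meets the $y$-axis.
\end{itemize}

\noindent\textbf{Windows and guards.}
List the points as $v_1,\dots,v_n$ from highest to lowest, breaking ties arbitrarily. A \emph{window} is a set of consecutive points $[i,j]=\{v_i,\dots,v_j\}$. Split a window $W$ into its two sides, $x<0$ and $x\geq0$. On each nonempty side, the point nearest to the $y$-axis is a \emph{guard} of $W$, with ties broken by smallest index. For $v\in W$, let $g(v)$ be the guard on the side of $v$. We observe that
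\begin{equation}
\label{eqn:guard}
\text{if $R\in\calF$ contains $v\in W$ but not $g(v)$, then $R$ lies above or below $g(v)$.}
\end{equation}
Indeed, by (B), the horizontal range of $R$ contains $0$ and $x(v)$, and hence also $x(g(v))$. So $y(g(v))$ must be outside the vertical range of $R$.

We say that a member of $\calF$ \emph{escapes} $W$ if it contains no guard of $W$. The window is \emph{low} if every escaping member lies below some guard, and \emph{high} if every escaping member lies above some guard. A window may be both.

\begin{lemma}
\label{lem:direction}
Let $W$ be a window that meets every member of $\calF$. Then each escaping member lies above or below some guard, and $W$ is low or high.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eqn:guard}. Suppose that $W$ is neither low nor high. Then some escaping $R$ lies below no guard, and some escaping $R'$ lies above no guard. By (A), they share a point $v\in V$.

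By the first claim, $R$ lies above a guard and $R'$ lies below a guard. Thus $v$ is strictly between two points of $W$ in height, and so $v\in W$. Now \eqref{eqn:guard} applies to $v$ and both rectangles. It shows that $R$ lies above $g(v)$ and $R'$ lies below $g(v)$. This is impossible, since both contain $v$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8, every node/.style={font=\small}]
  \fill[black!8] (-4.2,-1.2) rectangle (4.2,1.2);
  \node[right] at (4.2,0) {$W$};
  \draw[densely dashed] (0,-2.6) -- (0,2.6) node[above] {$x=0$};
  \draw[thick] (-1.0,-0.5) rectangle (3.4,2.2);
  \draw[thick] (-3.4,-2.2) rectangle (1.1,0.5);
  \node[right] at (3.4,2.0) {$R$};
  \node[left] at (-3.4,-2.0) {$R'$};
  \foreach \a/\b in {-2.2/1.2, -2.8/-0.2, -1.9/-1.2, 2.1/0.2, 2.9/0.95,
                     3.7/-0.95, 0.5/1.8, 2.4/1.6, -0.5/-1.7, -2.6/-1.9}
    \fill (\a,\b) circle (1.8pt);
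  \node[rectangle, fill, inner sep=2.2pt] at (-1.25,0.75) {};
  \node[rectangle, fill, inner sep=2.2pt] at (1.35,-0.75) {};
\end{tikzpicture}
\caption{A window and its guards (squares). The rectangles $R$ and $R'$ escape in opposite directions, and their overlap contains no input point.}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
We may assume $n\geq2$. Let $k=\lceil n/2\rceil$, so that $k<n$ and no heavy rectangle contains fewer than $k$ points of $V$. Slide a window from top to bottom, alternately adding and removing one point:
\[
[1,k],\quad [1,k+1],\quad [2,k+1],\quad [2,k+2],\quad\dots,\quad [n-k+1,n].
\]
Each window has at least $n/2$ points and therefore meets every heavy rectangle. By Lemma~\ref{lem:direction}, each is low or high.

A rectangle above a guard of the first window contains at most $k-1$ points of $V$, so it is not heavy. Hence the first window is low. Symmetrically, the last window is high. It follows that some low window $W$ is immediately followed by a high window $W'$.

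Let $Q$ consist of the guards of $W$ and of $W'$. The larger of these windows is the smaller one plus a single point, and only that point can be a new guard. Thus $|Q|\leq3$.

A heavy rectangle that misses $Q$ escapes both windows, so it lies below a point of $W$ and above a point of $W'$. All of its input points then belong to the window $W\cup W'$ and differ from its first and last points. Since $|W\cup W'|=k+1$, there are at most $k-1$ of them, a contradiction.
\end{proof}

Two points are not enough, since $\varsigma_2^{\calR}\geq4/7$ \cite{AzevedoH26}. On the other hand, the hypothesis on the rectangles can be weakened to property (A) alone.

\begin{theorem}
\label{thm:pairwise}
Let $\calF$ be a family of rectangles in which every two members, not necessarily distinct, share a point of $V$. Then some set $Q\subseteq V$ with $|Q|\leq3$ meets every member of $\calF$.
\end{theorem}

Only the sequence of windows changes, and the details are in Appendix~\ref{apx:nets}. The example in \cite{GangopadhyayPR25} shows that the bound is tight. In the notation of \cite{GangopadhyayPR25,Rao26}, we obtain $N(2,2,2)=3$.

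\section{$\varepsilon$-nets and Strong Peer Selection}
\label{sec:peer}

We now derive the election theorem. The reduction is that of \cite[Sec.~5]{AzevedoH26}. We verify it directly with the triangle inequality, by a calculation similar to one in \cite[Sec.~2]{LassotaVV26}.

\begin{theorem}[\citet{AzevedoH26}]
\label{thm:peer}
Under the $\ell_1$ or $\ell_\infty$ norm, there is a committee $S\subseteq V$ with $1\leq|S|\leq3$ from which no challenger $c\in\R^2$ captures more than $n/2$ voters.
\end{theorem}

\begin{proof}
The linear bijection $(x,y)\mapsto\bigl((x+y)/2,(x-y)/2\bigr)$ turns $\ell_\infty$ distances into $\ell_1$ distances, so it suffices to treat $\ell_1$. Let $S$ be the set given by Theorem~\ref{thm:net}. It is nonempty because a heavy rectangle exists. Fix a challenger $c$ who captures at least one voter, and let $R$ be the smallest closed rectangle containing the captured voters.

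Take any $s\in S$. Reflecting and exchanging coordinates if necessary, we may assume that $x(c)-x(s)\geq|y(c)-y(s)|$. Every voter $v$ with $x(v)\leq x(s)$ then satisfies
\begin{align*}
\|v-c\|_1-\|v-s\|_1
&=x(c)-x(s)+|y(v)-y(c)|-|y(v)-y(s)|\\
&\geq x(c)-x(s)-|y(c)-y(s)|\ \geq\ 0.
\end{align*}
Hence every captured voter has $x(v)>x(s)$, which gives $s\notin R$. Since $R$ misses all of $S$, it is not heavy, and $c$ captures at most $n/2$ voters.
\end{proof}

Restricting the challenger to $V$ shows that $S$ is also a Condorcet-winning set for ordinary peer selection.

\section{Conclusion}

The three-peer theorem rests on one feature of majorities, namely that any two of them overlap. Under this hypothesis alone, three points are optimal. Our argument does not lower the threshold $1/2$, so the bounds $6/13\leq\varsigma_3^{\calR}\leq1/2$ of \cite{AzevedoH26} are unchanged. It also does not decide whether three candidates suffice under the $\ell_1$ norm when the candidate set is arbitrary.

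\appendix

\section{Deferred details for Strong Rectangular $\varepsilon$-nets}
\label{apx:nets}

\begin{proof}[Proof of Theorem~\ref{thm:pairwise}]
We may assume that $\calF$ is nonempty. Property (A) is the hypothesis. Among the members of $\calF$, choose $R_0$ whose leftmost input point is farthest to the right, and translate so that this point is on the $y$-axis. Every member of $\calF$ contains an input point with $x\leq0$ and shares with $R_0$ a point with $x\geq0$. Thus (B) holds. Lemma~\ref{lem:direction} was derived from (A) and (B) only, so it applies to $\calF$.

Call a subset of $V$ \emph{full} if it meets every member of $\calF$, and set $[i,j]=\varnothing$ when $i>j$. By (A),
\begin{equation}
\label{eqn:full}
\text{a set that contains $R\cap V$ for some $R\in\calF$ is full.}
\end{equation}
Start with the shortest full window of the form $[1,j]$. From a window $[i,j]$, move to $[i+1,j]$ if that set is full. Otherwise move to $[i,j+1]$, or stop if $j=n$. The process terminates because $i+j$ increases. Every window visited is full, and hence low or high.

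For the first window $[1,j]$, the set $[1,j-1]$ is not full. By \eqref{eqn:full}, no member of $\calF$ lies above one of its guards, so this window is low. For the last window $[i,n]$, the set $[i+1,n]$ is not full, so in the same way this window is high.

We claim that the \emph{interior} $[i+1,j-1]$ of a visited window $[i,j]$ is never full. This is true of the first window, and removing the top point only shrinks the interior. We move from $[i,j]$ to $[i,j+1]$ only when the new interior $[i+1,j]$ is not full. This proves the claim.

Choose a low window $W$ immediately followed by a high window $W'$, or take $W=W'$ if only one window is visited. Let $Q$ consist of their guards, so that $|Q|\leq3$ as before. If some $R\in\calF$ missed $Q$, it would lie below a point of $W$ and above a point of $W'$. Then $R\cap V$ would be contained in the interior of $W\cup W'$, which is the larger of the two windows. By \eqref{eqn:full}, this interior would be full, contradicting the claim.
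\end{proof}

\end{document}
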